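\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\RR}{\mathrm{RR}_{GU}}
\newcommand{\MR}{\mathrm{MR}_{UY}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Sharp Bounds on Spillover Effects\\ When a Network Is Unobserved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Treatments in a network experiment can spread through ties that the researcher never measures. \citet{egami} bounds the spillover effect specific to the observed network by treating exposure in the unobserved network as an unmeasured confounder. We find the exact range of this effect in Bernoulli experiments. The result covers every distribution of bounded non-negative outcomes and any combination of limits on the strength of the unobserved spillover, the association between the two exposures, and the average overlap of the networks. The earlier bounding factor can approach its trivial value while the sharp factor approaches one. When only strength and overlap are limited, the least favorable unobserved network contains the observed one. For a small overlap, the largest bias is of the order of the square root of the overlap. Finally, we give confidence intervals that converge to the exact range, and we show that no valid interval can converge to a smaller one, even if it uses all the treatments and outcomes.
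\end{abstract}

\section{Introduction}

A message sent to one user of an online platform can influence her online friends, and it can also influence the people she meets in person. Researchers usually record only the first kind of tie. Because some people belong to both groups, treating more of a subject's online friends also treats more of her offline friends, and randomization does not separate the two channels.

\citet{egami} formalized this problem through the average network-specific spillover effect (ANSE), denoted by $\tau$. Let $\mu_H$ and $\mu_L$ be the mean outcomes under a higher and a lower exposure in the observed network. His Theorem 4 states that, for non-negative outcomes,
\begin{equation}\label{eq:old}
 \frac{\mu_H}{B}-B\mu_L\ \le\ \tau\ \le\ B\mu_H-\frac{\mu_L}{B},
 \qquad B=\frac{RM}{R+M-1}.
\end{equation}
Here $M$ limits the factor by which the unobserved exposure can change mean outcomes, and $R$ limits its association with the observed exposure. The factor $B$, due to \citet{ding}, was designed for a confounder with an arbitrary distribution. In an experiment, however, the distribution of the unobserved exposure is determined by the design and the ties. Moreover, \eqref{eq:old} cannot use the overlap between the networks, which a survey could measure. Egami's analysis of the overlap (his Theorem 3) requires a linear, additive effect.

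In this article, we determine which values of the ANSE an unobserved network can actually produce. Section~\ref{sec:setup} describes the setting and shows that, in a Bernoulli experiment, $R$ is simply a cap on the number of neighbors common to both networks. Section~\ref{sec:sharp} gives the exact range of the ANSE for any outcome distribution and any limits on strength, association and average overlap (Theorem~\ref{thm:sharp}). It then shows that every unobserved neighborhood can be imitated, at no greater expected overlap, by random neighborhoods that contain the observed one (Theorem~\ref{thm:nest}). Two explicit bounds follow: the optimal replacement for $B$ (Theorem~\ref{thm:ratio}) and the largest bias at a given overlap (Theorem~\ref{thm:overlap}). Section~\ref{sec:inference} proves that the range is exactly what one large experiment can reveal (Theorem~\ref{thm:inference}). Section~\ref{sec:example} compares the bounds numerically.

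The closest related work concerns the Ding--VanderWeele bounds. \citet{sjolander} makes them sharp for general confounders. \citet{chen} obtain the sharp constant when the association is limited in both directions, as it is in \eqref{eq:old}. That constant is
\begin{equation}\label{eq:two}
 B_2=\frac{RM+1}{R+M},
\end{equation}
which is also the amplification formula of \citet{rosenbaum}. It is the best factor that ignores how exposures are generated, so we compare our results with $B_2$ as well as with $B$.

A second literature studies misspecified interference. \citet{sah} and \citet{savje} establish consistency for effects averaged over the design; such effects include the spillover through unobserved ties. \citet{weinstein} study the bias from a misspecified network. \citet{schroder} derive sharp bounds when the network is known and the exposure mapping is not, under a limit on ratios of exposure propensities. Our bounds instead range over the unobserved networks themselves. Using the whole outcome distribution to sharpen a sensitivity analysis follows \citet{dorn}, and obtaining valid bounds from dual variables is standard \citep[e.g.,][]{ji}. The main new arguments are the comparison of neighborhoods in Theorem~\ref{thm:nest} and the construction of unobserved networks that the data cannot rule out.

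\section{Spillover Effects with an Unobserved Network}\label{sec:setup}

\subsection{The Setup}

Treatments $T_j$ are independent Bernoulli variables with probability $p\in(0,1)$. Potential outcomes and networks are fixed. The network $\cG$ is observed and the network $\cU$ is not. Ties may be directed unless we say otherwise, and no unit is its own neighbor.

Fix a direct treatment $d\in\{0,1\}$ and treated proportions $g^L<g^H$ in $[0,1]$. Effects are averaged over units $i=1,\dots,N$ for which both proportions are possible; their neighbors may include other experimental units. Thus the degree $n_i$ in $\cG$ lies in a finite set $\cD$ of positive integers $n$ for which $k^H=ng^H$ and $k^L=ng^L$ are integers. We write $\delta=k^H-k^L$ and suppress the dependence of these numbers on $n$.

The \emph{profile} of unit $i$ is $S_i=(n_i,c_i,m_i)$. Here $c_i$ counts its neighbors common to both networks, and $m_i$ counts its neighbors in $\cU$ only. The overlap of a profile $s=(n,c,m)$ is $\pi_s=c/(c+m)$, with $\pi_s=0$ if $c=0$. The average overlap is $\pi_{GU}=N^{-1}\sum_i\pi_{S_i}$. Let $K_i$ and $V_i$ be the numbers of treated neighbors in $\cG$ and in $\cU$.

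\begin{assumption}[Stratified Interference]\label{as:strat}
The outcome is $Y_i=Y_i(T_i,K_i,V_i)$. For $\ell\in\{H,L\}$ and $0\le v\le c_i+m_i$, the potential outcome $y_i^\ell(v)=Y_i(d,k^\ell,v)$ lies in a known interval $[0,b]$.
\end{assumption}

Given $T_i=d$ and $K_i=k^\ell$, the count $V_i$ of a unit with profile $s$ has the distribution
\[
 P_s^\ell=\mathrm{Hyp}(n,k^\ell,c)*\mathrm{Bin}(m,p).
\]
Here $\mathrm{Hyp}(n,k,c)$ is the distribution of the number of treated units among $c$ drawn without replacement from $n$ units of which $k$ are treated.

\subsection{Causal Quantity of Interest}

\begin{definition}[ANSE; \citealp{egami}]
\[
 \tau=\frac1N\sum_{i=1}^N\sum_v\{y_i^H(v)-y_i^L(v)\}P^L_{S_i}(v).
\]
\end{definition}

If $c_i\le n_i-k^H$, every potential outcome with positive weight in this sum arises under some assignment. For larger $c_i$, the definition also involves interventions that deliver a neighbor's treatment through one network only. Researchers who prefer to exclude these, as Egami does, can do so through Assumption~\ref{as:sens}(c) below.

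Let $F_\ell$ be the joint distribution of $(n_i,y_i^\ell(V))$ when $i$ is uniform and $V\sim P^\ell_{S_i}$, and let $\mu_\ell$ be the mean outcome under $F_\ell$. For any function $\varphi$, the estimator
\[
 \widehat m_\ell(\varphi)=\frac1N\sum_{i=1}^N
 \frac{\one\{T_i=d,K_i=k^\ell\}\,\varphi(n_i,Y_i)}{\Pr(T_i=d,K_i=k^\ell)}
\]
does not involve $\cU$ and is unbiased for $\int\varphi\,dF_\ell$. Let $w_s$ be the share of units with profile $s$, and let $r_s(v)$ be their average of $y_i^H(v)$. Then
\begin{equation}\label{eq:nu}
 \tau=\nu-\mu_L,\qquad
 \nu=\sum_sw_s\sum_vP_s^L(v)r_s(v),\qquad
 \mu_H=\sum_sw_s\sum_vP_s^H(v)r_s(v).
\end{equation}
The bias from ignoring $\cU$ is therefore $\mu_H-\nu$.

\subsection{Sensitivity Parameters}

\begin{assumption}[Limits on the Unobserved Network]\label{as:sens}
For given $M\in(1,\infty]$, $\rho\in(0,1]$ and integers $0\le\bar c_n\le n$,
\begin{enumerate}
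\item[(a)] $r_s(v)\le Mr_s(v')$ for all $v,v'$ and every profile $s$ that occurs;
\item[(b)] $\pi_{GU}\le\rho$;
\item[(c)] $c_i\le\bar c_{n_i}$ for all $i$.
\end{enumerate}
\end{assumption}

Each restriction can be dropped, by taking $M=\infty$, $\rho=1$ or $\bar c_n=n$. Part (a) is Egami's condition $\MR\le M$, imposed only at $g^H$. The populations that we construct satisfy it at $g^L$ as well. His other parameter, $\RR$, is the largest of the ratios $P_s^H(v)/P_s^L(v)$ and $P_s^L(v)/P_s^H(v)$ over the profiles that occur. He assumes equal supports, and we set $\RR=\infty$ when they differ. Write $(x)_c=x(x-1)\cdots(x-c+1)$.

\begin{lemma}[The Risk Ratio Counts Common Neighbors]\label{lem:rr}
We have $\RR=\max_iR_{n_i}(c_i)$, where
\[
 R_n(c)=\max\left\{\frac{(k^H)_c}{(k^L)_c},\ \frac{(n-k^L)_c}{(n-k^H)_c}\right\}
 \quad\text{if } c\le\min(k^L,n-k^H),
\]
and $R_n(c)=\infty$ otherwise. Hence $\RR\le R$ is equivalent to part (c) with $\bar c_n=\max\{c:R_n(c)\le R\}$.
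\end{lemma}

The proof is in Appendix~\ref{app:rr}. The risk ratio grows at least exponentially in $c$ and does not depend on $m$. It is driven by the most extreme values of $V_i$, however rare they are.

\section{Sharp Sensitivity Analysis}\label{sec:sharp}

\subsection{The Exact Range}

Let $\cS$ consist of the profiles with $n\in\cD$, $1\le c\le\bar c_n$ and $m\ge0$, together with the \emph{null} profiles $(n,0,0)$. Let $\Phi$ be the class of functions $\varphi$ on $\cD\times[0,b]$ that are continuous and convex in the second argument. For each sign, define
\begin{equation}\label{eq:psi}
 \Psi_s^\pm(\varphi)=\max_r\sum_v\bigl\{\pm P_s^L(v)r(v)-P_s^H(v)\varphi(n,r(v))\bigr\},
\end{equation}
where $r$ ranges over vectors with entries in $[0,b]$ and $\max r\le M\min r$. The last condition is dropped when $M=\infty$. Next, define
\begin{equation}\label{eq:W}
 W^\pm(F)=\inf_{\varphi\in\Phi,\ \eta\ge0}
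 \left[\int\varphi\,dF+\eta\rho+\sup_{s\in\cS}\{\Psi_s^\pm(\varphi)-\eta\pi_s\}\right],
\end{equation}
and put
\[
 \tau^-=-W^-(F_H)-\mu_L,\qquad \tau^+=W^+(F_H)-\mu_L.
\]
By a \emph{population} we mean a choice of $\cU$ and of the potential outcomes.

\begin{theorem}[Sharp Bound on the ANSE]\label{thm:sharp}\
\begin{enumerate}
\item[(i)] Under Assumptions~\ref{as:strat} and~\ref{as:sens}, $\tau^-\le\tau\le\tau^+$.
\item[(ii)] Let $F_H,F_L$ be any distributions on $\cD\times[0,b]$ with the same positive marginal on $\cD$. Take any sequence of observed networks, with $N\to\infty$, whose degree frequencies converge to this marginal. For every $t\in[\tau^-,\tau^+]$, there are populations satisfying both assumptions whose outcome distributions converge weakly to $F_H,F_L$ and whose ANSE converges to $t$. If $\cG$ is undirected and $\bar c_n=n$ for all $n$, then $\cU$ can be taken undirected.
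\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. With $\rho=1$ and the caps of Lemma~\ref{lem:rr}, the theorem gives the exact range under Egami's two nonparametric parameters. With $\rho<1$, it uses the overlap without a model for the outcome. The infimum need not be found exactly: every fixed pair $(\varphi,\eta)$ gives a valid bound, which can be estimated without bias through $\widehat m_H$ and $\widehat m_L$.

For binary outcomes ($b=1$) and a common degree, \eqref{eq:W} is a convex minimization in two variables. Replacing $\varphi$ by its chord keeps $\int\varphi\,dF_H$ fixed and cannot increase $\Psi^\pm_s$, and an additive constant cancels. We may thus take $\varphi(y)=\gamma y$. Every admissible $r$ is a point of the cube $[1/M,1]^{c+m+1}$ multiplied by a number in $[0,1]$, so
\[
 \int\varphi\,dF_H=\gamma\mu_H,\qquad
 \Psi_s^\pm=\left[\frac{\pm1-\gamma}{M}
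 +\Bigl(1-\frac1M\Bigr)\sum_v\bigl\{\pm P_s^L(v)-\gamma P_s^H(v)\bigr\}_+\right]_+.
\]

\subsection{Least Favorable Networks}

Call a profile \emph{nested} if $c=n$, so that every observed neighbor is also a neighbor in $\cU$. In this case $P_s^\ell$ is $\mathrm{Bin}(m,p)$ shifted by $k^\ell$. At a fixed overlap, nesting has two opposing effects. It passes the whole change in $K_i$ on to $V_i$, but it requires more neighbors outside $\cG$, whose treatments add noise. The next theorem shows that the first effect prevails once $m$ may vary across units.

An \emph{experiment} is a pair of distributions indexed by $\ell\in\{H,L\}$. One experiment is a \emph{garbling} of another if a single Markov kernel maps each distribution of the second to the corresponding distribution of the first.

\begin{theorem}[Nested Networks Are Least Favorable]\label{thm:nest}
For every profile $s=(n,c,m)$, there is a random variable $m'\in\{0,1,\dots,\infty\}$ with
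\[
 \E\left[\frac{n}{n+m'}\right]\le\pi_s
\]
such that $(P_s^H,P_s^L)$ is a garbling of the following experiment: observe $m'$ and, if it is finite, a draw from $P^\ell_{(n,n,m')}$. Consequently, when $\bar c_n=n$ for all $n$, the supremum in \eqref{eq:W} can be restricted to nested profiles.
\end{theorem}

The proof is in Appendix~\ref{app:nest}. Given only $M$ and $\rho$, the exact range is thus computed from shifted binomial distributions. The theorem is also the reason that Theorem~\ref{thm:sharp} is sharp for undirected networks. An undirected $\cG$ need not have a subgraph with prescribed degrees $c_i$, but one can always add ties to $\cG$.

\subsection{The Optimal Bounding Factor}

In the rest of this section, all units have degree $n$ and the cap is $\bar c\ge1$. Let $h^\ell=\mathrm{Hyp}(n,k^\ell,\bar c)$, viewed as the distribution of a count $Z$. For finite $M$, define
\[
 B^+=\max_t\frac{1+(M-1)h^L(Z\le t)}{1+(M-1)h^H(Z\le t)},\qquad
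 B^-=\max_t\frac{1+(M-1)h^H(Z\ge t)}{1+(M-1)h^L(Z\ge t)}.
\]

\begin{theorem}[Optimal Bounding Factor]\label{thm:ratio}
For non-negative outcomes, Assumption~\ref{as:sens}(a) and (c) imply
\begin{equation}\label{eq:ratio}
 \frac{\mu_H}{B^-}-\mu_L\ \le\ \tau\ \le\ B^+\mu_H-\mu_L.
\end{equation}
If no upper limit is placed on outcomes, both endpoints are attained for any $\mu_H,\mu_L\ge0$. If $R_n(\bar c)\le R<\infty$, then
\[
 B^\pm\le B_2<B,
\]
and the first inequality is strict when $\bar c\ge2$.

Moreover, \eqref{eq:ratio} holds when $V_i$ is replaced by any function of the treatments of a set of other units that includes at most $\bar c$ of the observed neighbors. In that case, part (a) refers to groups of units for which this exposure has the same pair of conditional distributions.
\end{theorem}

The proof is in Appendix~\ref{app:ratio}. The last statement allows any number of unobserved networks, weighted ties, and outcomes that depend on which unobserved neighbors are treated. With unequal degrees, \eqref{eq:ratio} can be applied to each degree and averaged.

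\subsection{The Largest Bias at a Given Overlap}

Let $\TV_s$ be the total variation distance between $P_s^H$ and $P_s^L$, and define
\[
 \Lambda(\rho)=\sup\Bigl\{\sum_sw_s\TV_s:\ \sum_sw_s\pi_s\le\rho\Bigr\},
\]
where $w$ ranges over finitely supported distributions on $\cS$. Let $\kappa=0.3989\ldots$ be the standard normal density at zero.

\begin{theorem}[Square-Root Law for the Bias]\label{thm:overlap}
The supremum of the absolute bias $|\mu_H-\mu_L-\tau|$ over all $N$ and all populations satisfying Assumptions~\ref{as:strat} and~\ref{as:sens} is $b(1-1/M)\Lambda(\rho)$. As $\rho\to0$ with the other quantities fixed,
\[
 \Lambda(\rho)=\{1+o(1)\}\,\kappa\,(g^H-g^L)\sqrt{\frac{\bar c\,\rho}{p(1-p)}}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:overlap}. A small overlap therefore guarantees a small bias, even with $M=\infty$. But the guarantee is much weaker than a linear model suggests. With slope $\lambda$ in the treated proportion of $\cU$, Egami's parametric formula gives the bias $\lambda\pi_{GU}(g^H-g^L)$, which is linear in the overlap. The square root arises from threshold responses, as when a subject acts only if a majority of her offline friends are treated in an experiment with $p=1/2$.

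\section{Inference from a Single Experiment}\label{sec:inference}

The data contain more than $F_H$ and $F_L$. A researcher sees every treatment and could search for unobserved ties by relating outcomes to the treatments of non-neighbors. We show that this cannot narrow the range.

Let $D_j$ be the number of units $i\le N$ such that $j$ is $i$ or is a neighbor of $i$ in either network. Let $\cP_N$ be the class of populations that satisfy Assumptions~\ref{as:strat} and~\ref{as:sens} and
\[
 \frac1N\sum_jD_j^2\le a_N,
\]
where $a_N$ is known, $a_N\to\infty$ and $a_N/N\to0$. This condition prevents a few treatments from driving most outcomes.

Let $e$ be the smallest of the probabilities $\Pr(T_i=d,K_i=k^\ell)$, and let $\varphi_{n,y}(n',y')=\one\{n'=n,\ y'>y\}$. Consider all pairs $(F'_H,F'_L)$ that have the observed degree frequencies and satisfy
\begin{equation}\label{eq:ball}
 \sum_{\ell}\sum_{n\in\cD}\int_0^b
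 \Bigl|\widehat m_\ell(\varphi_{n,y})-\int\varphi_{n,y}\,dF'_\ell\Bigr|\,dy
 \ \le\ \frac{|\cD|\,b}{e\,\alpha}\sqrt{\frac{a_N}{N}}.
\end{equation}
Let $\widehat I_N$ be the smallest closed interval containing the ranges $[\tau^-,\tau^+]$ of all these pairs.

For the limits below, fix $F_H,F_L$ and observed networks as in Theorem~\ref{thm:sharp}(ii). Suppose that $\sum_jD_j^2=O(N)$ when only ties in $\cG$ are counted. Let $\mathbb P_0$ be the distribution of all treatments and of $Y_1,\dots,Y_N$ when there is no unobserved network and the potential outcomes $Y_i(t,k)$ are drawn independently. Their distributions may be any that depend only on $(n_i,t,k)$ and agree with $F_\ell(\cdot\mid n_i)$ at $(d,k^\ell)$.

\begin{theorem}[The Range Is What the Experiment Reveals]\label{thm:inference}
Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] For every $N$ and every population in $\cP_N$, $\Pr(\tau\in\widehat I_N)\ge1-\alpha$. Take $\alpha=(a_N/N)^{1/4}$. Along populations in $\cP_N$ whose outcome distributions converge to $F_H,F_L$,
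\[
 \Pr\bigl(\widehat I_N\subseteq[\tau^--\epsilon,\tau^++\epsilon]\bigr)\to1.
\]
\item[(ii)] Let $I_N$ be any interval computed from $\cG$, the treatments and the outcomes, whose coverage of $\tau$ tends to one uniformly over $\cP_N$. Then
\[
 \mathbb P_0\bigl(I_N\supseteq[\tau^-+\epsilon,\tau^+-\epsilon]\bigr)\to1.
\]
If its coverage is only bounded away from zero, then $I_N$ contains a point above $\tau^+-\epsilon$ with $\mathbb P_0$-probability bounded away from zero for large $N$. The same holds for a point below $\tau^-+\epsilon$.
\end{enumerate}
If $\cG$ is undirected and $\bar c_n=n$ for all $n$, then $\cP_N$ may be restricted to undirected $\cU$.
\end{theorem}

The proof is in Appendix~\ref{app:inference}. Even data generated with no unobserved network cannot exclude any interior point of the range. The radius in \eqref{eq:ball} is conservative, and we make no claim that $\widehat I_N$ is shortest in finite samples.

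\section{Numerical Illustration}\label{sec:example}

\paragraph{Five neighbors.}
Take the contrast $g^H=0.6$, $g^L=0.4$ of Egami's simulation study, with $n=5$, $\bar c=2$ and $M=1.5$. Then $h^H=(0.1,0.6,0.3)$, $h^L=(0.3,0.6,0.1)$ and $R=3$. Table~\ref{tab} compares three intervals under these same assumptions.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Bound & Factor & Width\\
\midrule
Inequality \eqref{eq:old} & $9/7$ & $1.016\,\mu$\\
Inequality \eqref{eq:ratio} with $B_2$ in place of $B^\pm$ & $11/9$ & $0.404\,\mu$\\
Theorem~\ref{thm:ratio} & $23/21$ & $0.182\,\mu$\\
\bottomrule
\end{tabular}
\caption{Widths of the Bounds When $\mu_H=\mu_L=\mu$.}\label{tab}
\end{table}

\paragraph{Larger neighborhoods.}
This example is the case $k=2$ of the family $n=2k+1$, $k^L=\bar c=k$, $k^H=k+1$. Here $R_n(\bar c)=k+1$, so $B$ and $B_2$ both tend to $M$, the factor that holds with no information about the networks. On the other hand, treating one more neighbor raises $Z$ by at most one. The distribution functions of $h^H$ and $h^L$ therefore differ by at most
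\[
 \max_xh^L(x)=\max_x\binom kx\binom{k+1}{k-x}\Big/\binom{2k+1}{k}=O(k^{-1/2}).
\]
Hence $B^\pm=1+O(k^{-1/2})$, and the sharp interval shrinks to a point.

\paragraph{One treated neighbor against none.}
Egami's empirical application uses $n=5$, $g^H=0.2$ and $g^L=0$. For this contrast, a single common neighbor makes $\RR$ infinite under a Bernoulli design. Theorem~\ref{thm:ratio} still applies, with $B^-=1+(M-1)\bar c/5$. The ANSE is thus positive whenever $\mu_H>\{1+(M-1)\bar c/5\}\mu_L$.

\section{Concluding Remarks}

Randomization does not remove the bias from an unobserved network, but it determines the distribution of the unobserved exposure up to two integers per unit. We used this fact to find the exact range of the ANSE, to identify the least favorable networks, and to show that no analysis of the experiment can improve on that range in large samples.

Two limits of the results should be noted. First, they concern Bernoulli designs. For other designs, the argument of Appendix~\ref{app:ratio} gives \eqref{eq:ratio} with $B_2$ in place of $B^\pm$, but we have not determined the exact range. Second, if $\cU$ must be undirected and a cap $\bar c_n<n$ is also imposed, our bounds remain valid but the exact range depends on the structure of $\cG$. For instance, if $\cG$ consists of disjoint triangles and $\bar c=1$, at most two thirds of the units can have a common neighbor.

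\appendix
\section{Proofs}

Throughout, $X_m\sim\mathrm{Bin}(m,p)$ and $\beta_m=\max_x\Pr(X_m=x)$. We repeatedly use the following coupling. Put the $n$ observed neighbors in random order, and treat the first $k^\ell$. Let $A$ count the common neighbors among the first $k^L$, and let $J$ count those among the next $\delta$. With $X_m$ independent of $(A,J)$,
\begin{equation}\label{eq:couple}
 A+X_m\sim P_s^L,\qquad A+J+X_m\sim P_s^H,\qquad 0\le J\le\delta,\qquad \E J=\frac{c\delta}{n}.
\end{equation}
The binomial distribution is unimodal, so $X_m$ and $X_m+1$ are at total variation distance $\beta_m$. The triangle inequality and conditioning on $(A,J)$ give
\begin{equation}\label{eq:tv}
 \TV_s\le\frac{c\delta}{n}\,\beta_m,\qquad\text{where }\beta_m\to0\text{ as }m\to\infty.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:rr}}\label{app:rr}

The support of $P_s^\ell$ runs from $\max(0,k^\ell-n+c)$ to $\min(c,k^\ell)+m$. The two supports thus agree exactly when $c\le\min(k^L,n-k^H)$. The ratio of the two hypergeometric probabilities at $x$ is
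\begin{equation}\label{eq:lr}
 \frac{(k^H)_x\,(n-k^H)_{c-x}}{(k^L)_x\,(n-k^L)_{c-x}},
\end{equation}
which is strictly increasing on their common support. When the supports agree, $P_s^H(v)/P_s^L(v)$ is a weighted average of \eqref{eq:lr} over $x$. It equals the value at $x=0$ when $v=0$, and the value at $x=c$ when $v=c+m$. This gives the formula for $R_n(c)$, which is nondecreasing in $c$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\paragraph{Part (i).}
If $c=0$, then $P_s^H=P_s^L$, so $\Psi_s^\pm$ is the same as for the null profile. Fix $\varphi\in\Phi$ and $\eta\ge0$. Jensen's inequality within each profile gives
\[
 \sum_sw_s\sum_vP_s^H(v)\varphi(n,r_s(v))\le\int\varphi\,dF_H.
\]
Each $r_s$ is admissible in \eqref{eq:psi}, and $\sum_sw_s\pi_s\le\rho$. By \eqref{eq:nu},
\[
 \pm\nu\le\int\varphi\,dF_H+\sum_sw_s\Psi_s^\pm(\varphi)
 \le\int\varphi\,dF_H+\eta\rho+\sup_{s\in\cS}\{\Psi_s^\pm(\varphi)-\eta\pi_s\}.
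\]
Taking the infimum proves (i).

\paragraph{Part (ii).}
A \emph{model} $q$ consists of a finitely supported distribution $w$ on $\cS$ and distributions $Q_{s,v}$ on $[0,b]$, for $0\le v\le c+m$, whose means $r_s(v)$ satisfy Assumption~\ref{as:sens}(a). Let $F(q)$ be the distribution of $(n,Y)$ when $s\sim w$, $v\sim P_s^H$ and $Y\sim Q_{s,v}$. Define $\nu(q)$ by \eqref{eq:nu}, and let $\pi(q)=\sum_sw_s\pi_s$.

Call $q$ \emph{feasible} if $F(q)=F_H$ and $\pi(q)\le\rho$. The \emph{null model}, which uses only null profiles and the distributions $F_H(\cdot\mid n)$, is feasible. All these quantities and constraints are linear in the measures $w_sQ_{s,v}$, so the feasible models form a convex set.

\begin{lemma}\label{lem:dual}
The supremum of $\pm\nu(q)$ over feasible models is $W^\pm(F_H)$. If $\bar c_n=n$ for all $n$, nested and null profiles suffice.
\end{lemma}

\begin{proof}
The argument for (i) shows that the supremum is at most $W^\pm(F_H)$. For the converse, let $\cS'$ be $\cS$, or, when there are no caps, the set of nested and null profiles. By Theorem~\ref{thm:nest}, whose proof does not use the present theorem, the supremum in \eqref{eq:W} may be taken over $\cS'$. Let $\cS_0$ be the finite set of profiles in $\cS'$ with $m\le m_0$.

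The arrays $(w_sQ_{s,v})$ of models on $\cS_0$ form a convex, weakly compact set. For continuous $\varphi$, not necessarily convex, and $\eta\ge0$, put
\[
 \mathcal L(q;\varphi,\eta)=\pm\nu(q)+\int\varphi\,d\{F_H-F(q)\}+\eta\{\rho-\pi(q)\}.
\]
This function is affine and continuous in $q$ and in $(\varphi,\eta)$ separately. For such a function on a product of convex sets, one of them compact, maximum and infimum can be interchanged \citep{sion}. The infimum over $(\varphi,\eta)$ is $\pm\nu(q)$ if $q$ is feasible and $-\infty$ otherwise.

Let $\check\varphi(n,r)$ be the minimum of $\int\varphi(n,y)\,Q(dy)$ over distributions $Q$ on $[0,b]$ with mean $r$. This is the greatest convex minorant of $\varphi(n,\cdot)$. It is continuous, so $\check\varphi\in\Phi$. Maximizing first over the $Q_{s,v}$ with given means, then over the means and $w$, gives
\[
 \max_q\mathcal L=\int\varphi\,dF_H+\eta\rho+\max_{s\in\cS_0}\{\Psi_s^\pm(\check\varphi)-\eta\pi_s\}.
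\]
Replacing $P_s^L$ by $P_s^H$ in \eqref{eq:psi} shows that $\Psi_s^\pm\le\Psi^\pm_{(n,0,0)}+b\,\TV_s$. By \eqref{eq:tv}, enlarging $\cS_0$ to $\cS'$ raises the last maximum by at most
\[
 \epsilon_0=b\,(\max\cD)\sup_{m>m_0}\beta_m.
\]
Since $\varphi\ge\check\varphi$, we obtain $\max_q\mathcal L\ge W^\pm(F_H)-\epsilon_0$ for all $(\varphi,\eta)$. Some feasible model therefore has $\pm\nu(q)\ge W^\pm(F_H)-\epsilon_0$. Now let $m_0\to\infty$.
\end{proof}

\begin{lemma}\label{lem:build}
Let $q$ be feasible and let $\epsilon>0$. On the given observed networks there are random populations, independent of the treatments, with the following properties. With probability tending to one, they satisfy Assumptions~\ref{as:strat} and~\ref{as:sens} and $|\tau-\{\nu(q)-\mu_L\}|<\epsilon$. Their outcome distributions converge weakly in probability to $F_H,F_L$. If $\cG$ is undirected, there are no caps, and $q$ uses only nested and null profiles, then $\cU$ can be taken undirected.
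\end{lemma}

\begin{proof}
\emph{Step 1: make the constraints strict.} For a small $\theta_1>0$, replace $Q_{s,v}$ by
\[
 (1-\theta_1)Q_{s,v}+\theta_1\sum_{v'}P_s^H(v')Q_{s,v'},
\]
and then mix in the null model with weight $\theta_1$. This keeps $F(q)$ fixed and changes $\nu(q)$ by at most $2b\theta_1$. Afterwards $\pi(q)<\rho$. If $M$ is finite, every profile now has $r_s\equiv0$ or $\max r_s<M\min r_s$.

In the undirected case, also replace each null profile by $(n,n,m_1)$, with the same outcome distribution for every $v$. For large $m_1$ we still have $\pi(q)<\rho$. Finally, choose $\theta>0$ with $\pi(q)+\theta<\rho$. We take $\theta_1$ and $\theta$ so small that $b(2\theta_1+\theta)<\epsilon$.

\emph{Step 2: draw the network.} Set aside a fraction $\theta$, rounded down, of the units of each degree, and call them the \emph{reservoir}. Each remaining unit independently does the following. It draws a profile $(n_i,c,m)$ from $w$ conditional on its degree. It then takes as its neighbors in $\cU$ a uniform $c$-subset of its observed neighbors and an independent uniform $m$-subset of the reservoir units that are not its observed neighbors.

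In the directed case, reservoir units have no neighbors in $\cU$. In the undirected case, $\cU$ consists of all ties of $\cG$ and the new ties, made mutual. This does not change the neighborhoods of the units that drew a profile.

\emph{Step 3: draw the outcomes.} For a unit that drew profile $s$, draw $y_i^H(v)$ from $Q_{s,v}$ for each $v$. Draw all other potential outcomes as under $\mathbb P_0$ in Section~\ref{sec:inference}, so that they do not depend on $v$. All these draws are independent.

\emph{Step 4: pass to the limit.} By the law of large numbers, the outcome distributions converge to $F_H,F_L$, and $\tau$ converges to $(1-\theta)\nu(q)+\theta\mu_H-\mu_L$. The average overlap is at most $\pi(q)+\theta+o_p(1)$. Outside the reservoir, the profile means converge to $r_s(v)$, and they vanish identically if $r_s\equiv0$. By Step 1, they satisfy Assumption~\ref{as:sens}(a) with probability tending to one. Reservoir units add the same non-negative amount to a profile's total at every $v$, which preserves that condition. The caps hold by construction.
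\end{proof}

By Lemma~\ref{lem:dual} and convexity, the values $\nu(q)-\mu_L$ are dense in $[\tau^-,\tau^+]$. Apply Lemma~\ref{lem:build} to models whose values approach $t$, with $\epsilon\to0$. A diagonal sequence of realizations proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:nest}}\label{app:nest}

We use the theorem of \citet{blackwell} for two hypotheses. It states that an experiment is a garbling of another if, for every test in the first, some randomized test in the second has the same rejection probability under each hypothesis. The argument below also uses the classical device of following the rank of an order statistic as the sample grows; see \citet{ditillio} for a different use of it in comparing information.

Let $\mathcal E(j,m)$ be the experiment that observes $X_m+j$ under $H$ and $X_m$ under $L$. Let $\mathcal E(j,\infty)$ be uninformative. When a parameter of an experiment is random, its distribution is the same under both hypotheses and its value is observed.

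\begin{lemma}\label{lem:shift}
For integers $0\le j\le\delta$ and $m\ge0$, there is a random $m'\in\{0,1,\dots,\infty\}$ such that $\mathcal E(j,m)$ is a garbling of $\mathcal E(\delta,m')$ and
\[
 \E\left[\frac{\delta}{m'+1}\right]\le\frac{j}{m+1}.
\]
\end{lemma}

\begin{proof}
If $j=0$, take $m'=\infty$. If $j=\delta$, take $m'=m$. If $j>m$, take $m'=\delta-1$. The two distributions of $\mathcal E(\delta,\delta-1)$ have disjoint supports, so every experiment is a garbling of it. It remains to treat $1\le j\le m$ with $j<\delta$.

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$. Write $\xi_{t:a}$ for the $t$-th smallest of the first $a$, with $\xi_{0:a}=0$ and $\xi_{a+1:a}=1$. Then
\begin{equation}\label{eq:order}
 \Pr(X_a\ge t)=\Pr(\xi_{t:a}\le p),\qquad \E\,\xi_{t:a}=\frac{t}{a+1},\qquad 0\le t\le a+1.
\end{equation}
Fix $t\in\{j,\dots,m+1\}$ and mark the points $u_0=\xi_{t-j:m}$ and $u_1=\xi_{t:m}$. The open interval $(u_0,u_1)$ contains $j-1$ of the first $m$ points. Continue sampling, and let $m'$ be the first sample size at which it contains $\delta-1$ points.

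Given the first $m$ points, $m'-m$ is the waiting time for $\delta-j$ successes with success probability $u_1-u_0$, so it is finite almost surely. The length $u_1-u_0$ has the $\mathrm{Beta}(j,m+1-j)$ distribution for every $t$. Hence \emph{the distribution of $m'$ does not depend on $t$}.

Define $t'$ by $u_1=\xi_{t':m'}$. Then $u_0=\xi_{t'-\delta:m'}$. The event $\{m'=a,\ t'=z\}$ is determined by the relative order of $\xi_1,\dots,\xi_a$, which is independent of their order statistics. Given this event, $(u_0,u_1)$ therefore has the unconditional distribution of $(\xi_{z-\delta:a},\xi_{z:a})$. We now apply \eqref{eq:order} at sample sizes $m$ and $m'$. If $X_{m'}$ denotes a fresh $\mathrm{Bin}(m',p)$ draw given $(m',t')$, then
\begin{align*}
 \Pr(X_m\ge t)&=\Pr(u_1\le p)=\Pr(X_{m'}\ge t'),\\
 \Pr(X_m+j\ge t)&=\Pr(u_0\le p)=\Pr(X_{m'}+\delta\ge t'),\\
 \frac{j}{m+1}&=\E(u_1-u_0)=\E\left[\frac{\delta}{m'+1}\right].
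\end{align*}
The third line is the required moment condition. For the garbling, consider this test in $\mathcal E(\delta,m')$: draw $t'$ from its conditional distribution given $m'$, and reject if the observation is at least $t'$. By the first two lines, it has the same rejection probabilities as the test $\{x\ge t\}$ in $\mathcal E(j,m)$.

The likelihood ratio of $H$ to $L$ in $\mathcal E(j,m)$ is zero for $x<j$, increasing on $j\le x\le m$, and infinite for $x>m$. By the Neyman--Pearson lemma, the attainable pairs of rejection probabilities form the convex hull of those of the tests $\{x\ge t\}$ for $j\le t\le m+1$, their complements, and the two constant tests. We have matched all of these in the same experiment $\mathcal E(\delta,m')$. Blackwell's theorem completes the proof.
\end{proof}

\paragraph{Proof of the theorem.}
If $c=0$, take $m'=\infty$. Otherwise, use \eqref{eq:couple}. The pair $(P_s^H,P_s^L)$ is a garbling of $\mathcal E(J,m)$: add to the observation an independent draw from the distribution of $A$ given $J$. Apply Lemma~\ref{lem:shift} for each value of $J$. The resulting observation depends on $J$ only through $m'$, so $J$ can be redrawn from its conditional distribution given $m'$. Thus $(P_s^H,P_s^L)$ is a garbling of $\mathcal E(\delta,m')$, and
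\[
 \E\left[\frac{\delta}{m'+1}\right]\le\frac{\E J}{m+1}=\frac{c\delta}{n(m+1)}.
\]
After a shift by $k^L$, $\mathcal E(\delta,m')$ is the experiment in the theorem.

The function $f(x)=nx/\{\delta+(n-1)x\}$ is increasing and concave on $[0,\infty)$, and $f(\delta/(m'+1))=n/(n+m')$. Jensen's inequality and $c\le n$ give
\[
 \E\left[\frac{n}{n+m'}\right]\le f\left(\frac{c\delta}{n(m+1)}\right)
 =\frac{c}{c+m+1-c/n}\le\frac{c}{c+m}.
\]

For the last assertion, let $\Gamma$ be the garbling kernel and let $r$ attain $\Psi_s^\pm(\varphi)$. Put $r_{m'}(x)=\sum_v\Gamma(v\mid m',x)r(v)$. Its entries lie between $\min r$ and $\max r$, so it is admissible. After averaging over $m'$, it has the same mean as $r$ under $L$. By convexity, $\varphi(n,r_{m'})$ has no larger mean than $\varphi(n,r)$ under $H$. Therefore
\[
 \Psi_s^\pm(\varphi)-\eta\pi_s\le\E\left[\Psi^\pm_{(n,n,m')}(\varphi)-\frac{\eta n}{n+m'}\right],
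\]
where $m'=\infty$ stands for the null profile. Finally, constant vectors are admissible, so $\Psi^\pm_{(n,n,m)}\ge\Psi^\pm_{(n,0,0)}$ for every $m$. Letting $m\to\infty$ shows that the null profile does not exceed the supremum over nested profiles. \qed

\subsection{Proof of Theorem~\ref{thm:ratio}}\label{app:ratio}

We treat the general exposure directly. Take one unit from a group, and choose $\bar c$ of its observed neighbors that include all those entering the exposure. Let $Z$ be the number of them that are treated. Given $T_i=d$ and $K_i=k^\ell$, $Z$ has distribution $h^\ell$. Given also $Z$, the treated members of this set form a uniform subset, and treatments outside the observed neighborhood are independent Bernoulli variables. The distribution of the exposure given $Z$ is thus the same for both $\ell$.

Let $r(x)$ be the average of $r_s$ over this distribution when $Z=x$. Then $\max r\le M\min r$. Apart from its weight, the group contributes $\sum_xh^L(x)r(x)$ to $\nu$ and $\sum_xh^H(x)r(x)$ to $\mu_H$. If $r\equiv0$, both vanish. Otherwise, rescale $r$ to have entries in $[1,M]$.

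Let $\gamma$ be the maximum of $\sum h^Lr/\sum h^Hr$ over this cube. Then $\sum(h^L-\gamma h^H)r$ has maximum zero, attained by taking $r=M$ where $h^L>\gamma h^H$ and $r=1$ elsewhere. The ratio $h^H/h^L$ is zero below the support of $h^H$, increasing on the common support by \eqref{eq:lr}, and infinite above the support of $h^L$. Up to points of zero probability, the set where $r=M$ is therefore $\{x\le t\}$ for some $t$, and $\gamma=B^+$. Exchanging $H$ and $L$ gives $B^-$. Summing over groups proves \eqref{eq:ratio}.

To attain an endpoint, give every unit the profile $(n,\bar c,0)$. Let $y_i^H$ be the optimal $r$, scaled to have mean $\mu_H$ under $h^H$, and let $y_i^L\equiv\mu_L$.

Now suppose that both likelihood ratios are at most $R$, where $R\ge R_n(\bar c)>1$. The two probabilities of any event then form a point $(x,y)$ of the parallelogram with vertices
\[
 (0,0),\qquad \Bigl(\frac{R}{R+1},\frac1{R+1}\Bigr),\qquad (1,1),\qquad \Bigl(\frac1{R+1},\frac{R}{R+1}\Bigr).
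\]
The linear-fractional function $\{1+(M-1)x\}/\{1+(M-1)y\}$ takes the values $1$, $B_2$, $1$, $1/B_2$ at these vertices. Its maximum is thus $B_2$, attained only at the second vertex. That vertex requires the likelihood ratio to take only the values $R$ and $1/R$. When $\bar c\ge2$, \eqref{eq:lr} takes at least three values, so $B^\pm<B_2$. Finally, $B_2<B$ is equivalent to $(R-1)(M-1)>0$. \qed

\subsection{Proof of Theorem~\ref{thm:overlap}}\label{app:overlap}

Every admissible $r$ has $\max r-\min r\le b(1-1/M)$. By \eqref{eq:nu},
\[
 |\mu_H-\nu|\le b(1-1/M)\sum_sw_s\TV_s\le b(1-1/M)\Lambda(\rho).
\]
The first inequality is an equality if $y_i^H(v)=b$ where $P^H_{S_i}(v)>P^L_{S_i}(v)$ and $y_i^H(v)=b/M$ elsewhere. Any finitely supported $w$ can be approximated by the profile frequencies of a large directed network without increasing the overlap: round down the non-null frequencies and give the remaining units the null profile. This proves the first assertion.

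For the second, fix $c\ge1$ and let $m\to\infty$. With $t=\lfloor mp\rfloor$, \eqref{eq:couple} and \eqref{eq:tv} give
\[
 \Pr(t-A-J\le X_m<t-A)\le\TV_s\le\beta_m\,\E J.
\]
Because $A$ and $J$ are bounded, the de Moivre--Laplace local limit theorem shows that both sides are asymptotic to $\kappa\,\E J/\sqrt{mp(1-p)}$. Since $\E J=c(g^H-g^L)$ and $\pi_s\sim c/m$,
\[
 \TV_s=\{1+o(1)\}\,\kappa\,(g^H-g^L)\sqrt{\frac{c\,\pi_s}{p(1-p)}}.
\]
Put $C=\kappa(g^H-g^L)\sqrt{\bar c/\{p(1-p)\}}$. The single profile $(n,\bar c,\lceil\bar c/\rho\rceil)$ gives $\Lambda(\rho)\ge\{1+o(1)\}C\sqrt\rho$.

Conversely, fix $\epsilon>0$. The inequality $\TV_s\le(1+\epsilon)C\sqrt{\pi_s}$ fails for only finitely many $s\in\cS$, and each of these has $\pi_s>0$. For some constant $C_\epsilon$, all $s$ therefore satisfy $\TV_s\le(1+\epsilon)C\sqrt{\pi_s}+C_\epsilon\pi_s$. Jensen's inequality gives $\Lambda(\rho)\le(1+\epsilon)C\sqrt\rho+C_\epsilon\rho$. \qed

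\subsection{Proof of Theorem~\ref{thm:inference}}\label{app:inference}

\paragraph{Part (i).}
Changing $T_j$ changes $\widehat m_\ell(\varphi_{n,y})$ by at most $D_j/(Ne)$. The Efron--Stein inequality bounds the variance of a function of independent variables by the sum of its expected variances in each coordinate. Hence
\[
 \mathrm{Var}\{\widehat m_\ell(\varphi_{n,y})\}\le\sum_j\frac{D_j^2}{4N^2e^2}\le\frac{a_N}{4Ne^2}.
\]
At the population's own pair of distributions, the left side of \eqref{eq:ball} thus has expectation at most $|\cD|\,b\sqrt{a_N/N}/e$. By Markov's inequality, this pair satisfies \eqref{eq:ball} with probability at least $1-\alpha$. Theorem~\ref{thm:sharp}(i) then gives the coverage.

For $\alpha=(a_N/N)^{1/4}$, both $\alpha$ and the radius tend to zero. On the event just described, the pairs satisfying \eqref{eq:ball} converge weakly to $(F_H,F_L)$, uniformly over such pairs. Each of $W^+$ and $W^-$ is an infimum of weakly continuous functions, so it is upper semicontinuous. The mean $\mu_L$ is continuous. The inclusion follows.

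\paragraph{Part (ii).}
By Lemmas~\ref{lem:dual} and~\ref{lem:build}, there are random populations that satisfy both assumptions and have $\tau>\tau^+-\epsilon$ with probability tending to one. Let $\mathbb P_1$ be the distribution of the data, averaged over these populations.

We first check the degree condition. The model uses finitely many profiles, so each unit chooses a bounded number of reservoir units. Each reservoir unit is chosen by a sum of independent indicators with bounded total mean, and this sum has bounded second moment. Thus $\E\sum_jD_j^2=O(N)$. Since $a_N\to\infty$, the population lies in $\cP_N$ with probability tending to one.

We next show that $\mathbb P_0$ and $\mathbb P_1$ are mutually contiguous, in the sense of Le Cam. Condition on the vector $\mathbf T$ of all treatments. Under either distribution, each observed outcome depends only on that unit's own draws, so the outcomes are independent. Their distributions can differ only for units outside the reservoir with $T_i=d$ and $K_i=k^H$.

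Consider such a unit, given that it draws the profile $(n,c,m)$. Its number of treated common neighbors has exactly the distribution $\mathrm{Hyp}(n,k^H,c)$. Independently, its number of treated reservoir neighbors equals $x$ with probability
\[
 \binom mx\frac{(N_1)_x(N_0)_{m-x}}{(N_0+N_1)_m},
\]
where $N_1$ and $N_0$ count the treated and untreated reservoir units available to it. Let $\hat p$ be the treated fraction of the reservoir, and put $\zeta=|\hat p-p|+1/N$. At most $n$ reservoir units are unavailable, and $m$ is bounded. For small $\zeta$, the displayed probability is therefore $\Pr(X_m=x)\{1+O(\zeta)\}$, uniformly over units, profiles and $x$.

It follows that $V_i$ has probabilities $P_s^H(v)\{1+O(\zeta)\}$. Averaging the $Q_{s,v}$ over $s$ and $v$, and using $F(q)=F_H$, we find that the conditional distribution of $Y_i$ under $\mathbb P_1$ has density $1+O(\zeta)$ with respect to $F_H(\cdot\mid n_i)$. The latter is its distribution under $\mathbb P_0$.

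The chi-squared divergence between these two distributions is thus at most $C\zeta^2$ in either direction, for a constant $C$. By independence, the likelihood ratio of all outcomes given $\mathbf T$ has second moment at most $\exp(CN\zeta^2)$ in either direction. For fixed $x>0$, large $N$ and any event $E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:contig}
 \mathbb P_0(E)\le\Pr(\sqrt N\zeta>x)+\exp(Cx^2/2)\,\mathbb P_1(E)^{1/2},
\end{equation}
and the same inequality with $\mathbb P_0$ and $\mathbb P_1$ exchanged. The reservoir has size $\theta N+O(1)$, so $\sqrt N\zeta$ is bounded in probability. Hence a sequence of events has vanishing probability under $\mathbb P_0$ if and only if it does under $\mathbb P_1$. The same holds along any subsequence.

Let $E_N$ be the event that $I_N$ contains a point above $\tau^+-\epsilon$. If coverage tends to one uniformly, then $\mathbb P_1(E_N)\to1$, so $\mathbb P_0(E_N)\to1$. If coverage is bounded away from zero, then $\liminf\mathbb P_1(E_N)>0$, so $\liminf\mathbb P_0(E_N)>0$. The same argument applies at $\tau^-$. Since $I_N$ is an interval, the two endpoint statements give (ii). In the undirected case without caps, Lemmas~\ref{lem:dual} and~\ref{lem:build} supply undirected populations, which proves the final assertion. \qed

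\end{document}
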